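# An inverse problem for the relativistic Boltzmann equation with arbitrary source and observation sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massive particles are released in an open set $U$ of a globally hyperbolic spacetime and evolve by the relativistic Boltzmann equation. The light produced by their collisions is recorded in an open set $V$. We prove that these measurements determine $I^+(U)\cap I^-(V)$ up to isometry. The sets $U$ and $V$ may be disjoint and arbitrarily small. The collision kernel is unknown and is assumed positive on collisions that produce a photon. In particular, sources near one event and light observations near a later event determine the whole causal diamond between them. The proof uses a second collision to convert massive particles into light, and a rigidity theorem for the concurrence of causal geodesics.

## 1. Introduction

This paper asks how much of a spacetime can be recovered by releasing particles in one place and watching for light in another. Particles fall freely between collisions, so the light they produce carries information about regions that no instrument visits.

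Let $(M,g)$ be a smooth, time-oriented, globally hyperbolic manifold of dimension $n\ge3$. Denote by $\mathcal P^+M$, $L^+M$ and $\overline{\mathcal P}^+M$ the bundles of nonzero future-directed timelike, lightlike and causal vectors, and by $\mathcal X$ the geodesic vector field. A particle density $u$ on $\overline{\mathcal P}^+M$, generated from vacuum by a source $f$, satisfies
$$\mathcal Xu-Q[u,u]=f,\tag{1.1}$$
where
$$Q[u,v](x,p)=\int_{\Sigma_{x,p}}\big[u(x,p)v(x,q)-u(x,p')v(x,q')\big]A(x,p,q,p',q')\,dp'dq'.$$
Here $\Sigma$ is the set of $(x,p,q,p',q')$ with four future causal vectors at $x$ satisfying $p+q=p'+q'$, and $\Sigma_{x,p}$ is its fibre over $(x,p)$. We use the Lebesgue measures defined by $g$, since any other smooth volume form can be absorbed into $A$. The signs are those of Balehowsky, Kujanpää, Lassas and Liimatainen [1].

**Definition 1.1.** The collision kernel $A$ is *admissible* with respect to an open set $W\subset M$ if:

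1. $A$ is smooth on $\Sigma$, up to the boundary.
2. The integrals of $\|A(x,p,\cdot)\|_{L^1(\Sigma_{x,p})}$ along the orbits of $\mathcal X$ are bounded by a constant $C_A$.
3. $A>0$ whenever $x\in W$, $p$ is lightlike and $p',q'$ are timelike.

It is *two-sided* if (3) also holds with $q$ lightlike in place of $p$.

Conditions (1) and (3) are assumed in [1], and (2) is the bound derived in [1, Appendix B] from the remaining assumptions there. Two-sidedness says that the photon may be either outgoing particle. It follows from (3) when $A$ has the usual exchange symmetry $A(x,p,q,p',q')=A(x,q,p,q',p')$. An example is $\chi(x)|p||q|e^{-|p|^2-|q|^2-|p'|^2-|q'|^2}$, where $|\cdot|$ is a Riemannian norm and $\chi\in C_c^\infty(M)$ is positive on $W$.

Fix relatively compact open sets $U,V\subset M$. For small $f\in C_c^\infty(\mathcal P^+U)$, equation (1.1) has a unique small solution (Proposition 3.2). Our data is the map
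$$\Phi_{U,V}(f)=u|_{L^+V}.$$
It involves $g$ and $A$ only over
$$W=I^+(U)\cap I^-(V),$$
so this is the largest region one can hope to recover. We call $w\in W$ *directly visible* if $\partial J^+(w)$ meets $V$.

A *common open set* of two spacetimes is an open subset of both on which their metrics and time orientations agree. We say that two maps $\Phi_{U,V}$ *agree* if, for each nonnegative $f\in C_c^\infty(\mathcal P^+U)$, they coincide at $\epsilon f$ for all small $\epsilon>0$.

**Theorem 1.2.** *Let $(M_j,g_j)$, $j=1,2$, be globally hyperbolic of dimension $n\ge3$, with common relatively compact open sets $U$ and $V$. Let $A_j$ be admissible with respect to $W_j=I_j^+(U)\cap I_j^-(V)$. Assume that either*

*(a) both kernels are two-sided, or*

*(b) all points of $W_1$ and $W_2$ are directly visible.*

*If the maps $\Phi_{U,V}$ agree, there is an isometry $F:W_1\to W_2$ equal to the identity on $U\cap W_1$ and on $V\cap W_1$.*

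Nothing is assumed about the relative position of $U$ and $V$, conjugate points, or completeness.

**Corollary 1.3.** *Let $U_0$ and $V_0$ be any common relatively compact neighbourhoods of points $x^-$ and $x^+$. Let $A_j$ be admissible with respect to the diamond $I_j^+(x^-)\cap I_j^-(x^+)$, and let the maps $\Phi_{U_0,V_0}$ agree. The two diamonds are isometric if either*

*(a) both kernels are two-sided, or*

*(b) $V_0$ contains a future-directed timelike curve from $x^-$ to $x^+$.*

The main theorem of [1] is the case $U_0=V_0$ of part (b): there, sources and observations both occupy a neighbourhood of the entire curve. Part (b) shrinks the source set to any neighbourhood of $x^-$, with no further assumption on the kernel. Part (a) also shrinks the observation set to any neighbourhood of $x^+$. Most of the diamond may then be joined to neither set by a light ray, as happens already in Minkowski space. The earliest light observation sets used in [1] are empty at such points. We do not know whether two-sidedness can be dropped in (a).

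The data also determines part of the kernel. Equation (1.1) depends on $A$ only through
$$K(x,p;p',q')=A(x,p,q,p',q')+A(x,p,q,q',p'),\qquad q=p'+q'-p.$$
We set $K=0$ when $q$ is not future causal.

**Theorem 1.4.** *Under the assumptions of Theorem 1.2, consider in $M_1$ the forward geodesic rays from $\xi,\eta\in\mathcal P^+U$ and the backward ray from $\zeta\in L^+V$. Suppose they have exactly one common point $w$, which is none of their initial points. Let their velocities there be $p',q',p$, with $p'+q'-p$ future timelike. Then $K_1=F^*K_2$ at $(w,p;p',q')$.*

*If $w$ is directly visible, these $(p,p',q')$ contain a nonempty open subset of $L_w^+M_1\times(\mathcal P_w^+M_1)^2$. If the kernels are also real-analytic in the momenta, the identity holds at $w$ for all lightlike $p$.*

The use of nonlinear interactions to recover a spacetime originates with Kurylev, Lassas and Uhlmann [7], and was brought to the Boltzmann equation in [1]. For nonlinear wave equations, Feizmohammadi, Lassas and Oksanen [4] allow disjoint source and observation sets. Nursultanov, Oksanen and Tzou [14] reduce the observations to one timelike curve. In both works the instruments extend along timelike curves, and the recovered points are joined to them by light rays.

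For the Boltzmann equation on a known Euclidean background, kernels are recovered in [8, 9, 11, 12]. Riemannian manifolds are recovered from geodesic intersections in [6, 13], where travel times are part of the data. Our geometric data contains no travel times.

### 1.1. Theorem 1.2 proof summary

We first determine which triples of geodesics, two leaving $U$ and one entering $V$, have a common point. If the third geodesic is lightlike, this follows from the second linearization, as in [1].

If it is timelike, the particle travelling along it is not observed. We let it collide inside $V$ with a third beam sent from $U$. Conservation of momentum imposes a highest frequency on the resulting light. The third linearization has a corner at that frequency, and the position of the corner gives the particle's momentum.

We then prove that this concurrence relation determines the metric. Along a lightlike geodesic from $U$, a Jacobi field identity recovers the affine parameter of each point. The resulting isometry is continued into the rest of $W$. The difficulty is that an open family of geodesics may focus more than once. Maximizing geodesics provide triples that meet only once.

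Several ideas are borrowed. Higher order linearization and step-by-step reconstruction come from [7], and encoding the data as a relation between geodesics comes from [4]. Redirecting a signal by an auxiliary interaction in the observation set appears in [14]. Concentrated beams are standard in inverse transport [3]. Lemma 5.5 is related to the recovery of a metric from distance differences [10].

**Paper outline.** Section 2 contains geometric preliminaries, and Section 3 treats the forward problem. Section 4 recovers the concurrence relation. Section 5 proves the results above. Auxiliary proofs are in the appendices.

## 2. Preliminaries

### 2.1. Notation

Let $\pi:TM\to M$ be the projection, $\varphi_t$ the geodesic flow and $\gamma_\xi(t)=\pi\varphi_t\xi$. Geodesics are maximally extended, and integrals along them are taken over their domains. The *rays* of $\xi$ are $\gamma_\xi^\pm=\{\gamma_\xi(t):\pm t\ge0\}$. An index $j$ refers to $M_j$.

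Two geodesics are *distinct* if their images differ. A common point of distinct geodesics is a *crossing*, and their velocities there are linearly independent. To *slide* $\xi$ is to move it slightly along the flow. To *tilt* it about $w=\gamma_\xi(t)$ is to perturb $\varphi_t\xi$ in $T_wM$ and flow back.

We use the following standard facts [2, 5, 15].

**(G1)** $M$ is strongly causal, and no causal geodesic ray stays in a compact set. For compact $C,C'$, the set $J^+(C)\cap J^-(C')$ is compact. For open $O$, we have $J^\pm(O)=I^\pm(O)$.

**(G2)** Causally related points are joined by a maximizing geodesic, and maximizing causal curves have no corners. Thus two maximizers with the same initial point, or the same final point, cannot be distinct if they share an interior point.

**(G3)** $\partial J^+(w)=J^+(w)\setminus I^+(w)$ is a topological hypersurface. Conjugate points along a timelike geodesic are isolated.

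**(G4)** $I^-(y)$ is globally hyperbolic. It therefore has a continuous function $\mathbf t$, strictly increasing along future causal curves, for which the sets $J^+(x)\cap\{\mathbf t\le T\}$ are compact.

### 2.2. Crossings of causal geodesics

The next three lemmas are proved in Appendix A.

**Lemma 2.1.** *For compact $\mathcal K\subset\overline{\mathcal P}^+M$ and $C\subset M$, the set $\{(\xi,t):\xi\in\mathcal K,\ \gamma_\xi(t)\in C\}$ is compact.*

**Lemma 2.2.** *Let $\gamma_\xi(t_0)=\gamma_\eta(s_0)$ be a crossing. For $(\xi',\eta')$ near $(\xi,\eta)$, the equation $\gamma_{\xi'}(t)=\gamma_{\eta'}(s)$ has at most one solution near $(t_0,s_0)$. When it exists, it is given by a fixed smooth function of $(\xi',\eta')$.*

In particular, distinct causal geodesics have finitely many crossings in a compact set.

**Lemma 2.3.** *Let $c\in\{0,1\}$. A polynomial of degree at most two on $T_xM$ that vanishes on a nonempty open subset of $\{v\ne0:g(v,v)+c=0\}$ is a constant multiple of $g(v,v)+c$.*

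For $\mathcal O=L^+V$ or $\mathcal O=\mathcal P^+V$, define the *concurrence relation*
$$\mathcal R(\mathcal O)=\big\{(\xi,\eta,\zeta)\in\overline{\mathcal P}^+U\times\overline{\mathcal P}^+U\times\mathcal O:\ \gamma_\xi^+\cap\gamma_\eta^+\cap\gamma_\zeta^-\ne\emptyset\big\}.$$
The common points lie in $W$, hence in the compact set $J^+(\overline U)\cap J^-(\overline V)$. By Lemma 2.1, the relation is closed.

Call a triple *regular* if $\xi,\eta$ are timelike and some common point has nonzero parameter on all three rays. Sliding and tilting shows that regular triples are dense in $\mathcal R(\mathcal O)$.

## 3. Vlasov and Boltzmann kinetic models

### 3.1. The Vlasov model

The collisionless equation $\mathcal Xu=f$ is solved by
$$\mathcal X^{-1}f(\xi)=\int_{-\infty}^0f(\varphi_t\xi)\,dt.$$
For $f\in C_c^\infty(\mathcal P^+U)$, this function is smooth and bounded by Lemma 2.1, and it vanishes on lightlike vectors. If $f\ge0$, it is nondecreasing along the flow.

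Given $\xi\in\mathcal P^+U$, take coordinates on $TU$ centred at $\xi$ and a function $\chi\in C_c^\infty(\mathbb R^{2n})$ with $\chi\ge0$ and $\chi(0)>0$. The *beam* on $\xi$ is $\mathcal X^{-1}f^\delta$, where $f^\delta=\chi(\cdot/\delta)$. We measure distances with auxiliary Riemannian metrics.

**Lemma 3.1.** *Over a fixed compact subset of $M$, the beam is $O(\delta)$ and is supported within distance $O(\delta)$ of $\{\varphi_t\xi:t\ge0\}$. For each $t_0>0$ in the domain of $\gamma_\xi$, there is $c>0$ such that, for small $\delta$, the beam is at least $c\delta$ within distance $c\delta$ of $\varphi_{t_0}\xi$.*

The proof is in Appendix A.

### 3.2. The Boltzmann model

We interpret (1.1) as $u=\mathcal X^{-1}f+\mathcal X^{-1}Q[u,u]$. Put $B[u,v]=Q[u,v]+Q[v,u]$.

**Proposition 3.2.** *Assume (1) and (2) of Definition 1.1. If $\|\mathcal X^{-1}f\|_\infty$ is small, there is a unique small bounded Borel solution, and it depends analytically on $\mathcal X^{-1}f$. For $f=\sum_{k=1}^3\epsilon_kf_k$, the coefficients of $\epsilon_k$, of $\epsilon_k\epsilon_l$ with $k\ne l$, and of $\epsilon_1\epsilon_2\epsilon_3$ are*
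$$u_k=\mathcal X^{-1}f_k,\qquad u_{kl}=\mathcal X^{-1}B[u_k,u_l],$$
$$u_{123}=\mathcal X^{-1}\big(B[u_{12},u_3]+B[u_{13},u_2]+B[u_{23},u_1]\big).\tag{3.1}$$
*If two maps $\Phi_{U,V}$ agree, these coefficients agree on $L^+V$ for nonnegative $f_k\in C_c^\infty(\mathcal P^+U)$.*

The proof is in Appendix B. Define the gain operator
$$G[u,v](x,p)=\iint K(x,p;p',q')\,u(x,p')v(x,q')\,dp'dq'.$$
Then $B[u,v]=-G[u,v]$ at any vector where both $u$ and $v$ vanish. A beam that vanishes at $\zeta$ vanishes on the whole past orbit of $\zeta$. Hence, for beams,
$$u_{12}(\zeta)=-\int_0^\infty G[u_1,u_2](\varphi_{-t}\zeta)\,dt\qquad\text{if }u_1(\zeta)=u_2(\zeta)=0.\tag{3.2}$$

## 4. Analysis of particle interactions

In this section $A_j$ is admissible with respect to $W_j$, and the maps $\Phi_{U,V}$ agree.

### 4.1. Light from one collision

**Proposition 4.1.** $\mathcal R_1(L^+V)=\mathcal R_2(L^+V)$.

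*Proof.* Take a regular triple in $\mathcal R_1(L^+V)$, with velocities $p',q',p$ at its common point $w$. Rescaling $\zeta$ does not change its rays, so we may assume that $p'+q'-p$ is future timelike.

Let $u_1,u_2$ be the beams on $\xi,\eta$. In $M_1$, the integrand of (3.2) can be nonzero only over $W_1$. By condition (3) it is nonnegative there, and it is positive near $w$. Thus $u_{12}(\zeta)\ne0$ in $M_1$, and hence in $M_2$.

So $\gamma_\zeta^{2,-}$ contains a point over which neither beam vanishes identically. This gives triples $(\xi^\delta,\eta^\delta,\zeta)\in\mathcal R_2(L^+V)$ converging to $(\xi,\eta,\zeta)$ as $\delta\to0$. Closedness, density and symmetry finish the proof. ∎

### 4.2. Detecting massive particles by a second collision

**Proposition 4.2.** *If both kernels are two-sided, then $\mathcal R_1(\mathcal P^+V)=\mathcal R_2(\mathcal P^+V)$.*

*Proof.* It suffices to show that a dense set of triples in $\mathcal R_1(\mathcal P^+V)$ belongs to $\mathcal R_2(\mathcal P^+V)$. Start with a regular triple $(\xi,\eta,\zeta)$ with common point $w\in W_1$.

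**Step 1: General position.** Tilting $\eta$ about $w$ gives an $n$-dimensional family, while the vectors tangent to a given geodesic form a two-dimensional set. We may therefore assume that $\gamma_\xi^j$ and $\gamma_\eta^j$ are distinct for both $j$. Their forward rays have finitely many crossings in $J_j^-(\overline V)$.

Call $y\in V$ *good* if, in both manifolds, it lies on neither ray and the following hold for each such crossing $x$, with velocities $p_1,p_2$:

- $y$ is not conjugate to $x$ along any geodesic;
- $y$ lies on no lightlike geodesic through $x$;
- $y$ does not lie on $\gamma_{(x,p_1+p_2)}$.

Almost every point is good, by Sard's theorem. Using (G3), slide $\zeta$ so that $\pi\zeta$ is not conjugate to $w$ along $\gamma_\zeta^1$. Tilting about $w$ then moves $\pi\zeta$ over an open set. So we may assume that $y=\pi\zeta$ is good.

Consider the future causal vectors $v\in T_yM_j$ for which $\gamma^j_{(y,v)}(-1)$ is a crossing. They form a compact set by Lemma 2.1. Each is timelike and is a regular point of $v\mapsto\gamma^j_{(y,v)}(-1)$. Hence there are finitely many, say $v_\alpha$ with $\alpha\in\mathcal A_j$.

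Let $x_\alpha$ be the corresponding crossing, $p_{1\alpha},p_{2\alpha}$ the velocities of the two rays there, and $\tilde v_\alpha=\dot\gamma^j_{(y,v_\alpha)}(-1)$. Let $\lambda_\alpha>0$ be the largest $\lambda$ for which
$$p_{1\alpha}+p_{2\alpha}-\lambda\tilde v_\alpha$$
is future causal. At $\lambda_\alpha$ this vector is lightlike, and it is nonzero because $y$ is good. Put $r_\alpha=\lambda_\alpha v_\alpha$.

One index $\alpha_0\in\mathcal A_1$ has $x_{\alpha_0}=w$ and $v_{\alpha_0}$ parallel to $\zeta$. We will prove that
$$r_{\alpha_0}=r_\beta\quad\text{for some }\beta\in\mathcal A_2.\tag{4.1}$$
Then $\gamma_\zeta^{2,-}$ contains the crossing $x_\beta$, as required.

**Step 2: The third linearization.** We have $y\in W_1$. Choose $\theta\in\mathcal P^+U$ whose ray in $M_1$ reaches $y$ at a positive parameter, with velocity $e_1$. Let $e_2$ be the velocity at $y$ of $\gamma_\theta^{2,+}$ if that ray contains $y$, and put $e_2=e_1$ otherwise.

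Fix $\kappa>0$, and let $u_1,u_2,u_3$ be the beams on $\xi,\eta,\kappa\theta$. Fix $p\in L_y^+V$ such that $\kappa e_j-p$ is spacelike for both $j$. The following holds in either manifold for small $\delta$.

The beams $u_1,u_2$ vanish over a neighbourhood of $y$. The past lightlike geodesics from points near $y$ miss the region where these beams overlap. By (3.2), $u_{12}$ therefore vanishes on lightlike vectors near $(y,p)$, as does $u_3$. On those vectors the source term in (3.1) reduces to $I^\delta=-G[u_{12},u_3]$, and
$$I^\delta(y,p)=\iint K(y,p;p',q')\,u_3(y,q')\int_0^\infty G[u_1,u_2]\big(\varphi_{-t}(y,p')\big)\,dt\,dp'dq'.$$

Substitute $v=tp'$ and $\lambda=1/t$, so that $dp'\,dt=\lambda^{n-2}dv\,d\lambda$. Then substitute $x=\gamma_{(y,v)}(-1)$, with absolute Jacobian $\mathcal J(v)$. We obtain
$$I^\delta(y,p)=\iint H\,u_3(y,q')\,dq'\,d\mu^\delta,\qquad d\mu^\delta=u_1(x,p_1)u_2(x,p_2)\,dp_1dp_2\,dx,$$
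where
$$H=\sum_v\frac1{\mathcal J(v)}\int_0^\infty\lambda^{n-2}K(y,p;\lambda v,q')\,K(x,\lambda\tilde v;p_1,p_2)\,d\lambda.$$
The sum runs over the future causal $v$ with $\gamma_{(y,v)}(-1)=x$, and $\tilde v$ is the velocity at $x$. For small $\delta$, these $v$ are smooth perturbations of the $v_\alpha$.

Each $\lambda$-integral is over a compact, possibly empty, interval. Its lower endpoint is positive because $q'-p$ is spacelike. Both endpoints depend continuously on all variables, including $(y,p)$. None of the momenta vanishes on the interval: $\lambda v+q'-p\ne0$ because $p$ is lightlike, and $p_1+p_2-\lambda\tilde v\ne0$ because $y$ is good. Therefore $H$ is continuous.

It follows that $I^\delta$ is continuous near $(y,p)$ in $L^+V$. It is thus the derivative of $u_{123}$ along the flow, and $I^\delta(y,p)$ is the same in both manifolds.

**Step 3: Thin beams.** The velocities at a crossing are independent. By Lemma 3.1, over $J^-(\overline V)$ the measure $\mu^\delta$ is supported within distance $O(\delta)$ of the finitely many configurations $(x,p_1,p_2)$ at crossings. Its density is $O(\delta^2)$, so its mass is $O(\delta^{3n+2})$. Near the configuration at $w$, its mass is at least $c\delta^{3n+2}$.

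Similarly, $u_3(y,q')\,dq'$ concentrates at $\kappa e_j$ and has mass $O(\delta^{n+1})$. In $M_1$ its mass is at least $c\delta^{n+1}$.

Pass to a sequence $\delta\to0$, independent of $p$, along which the normalized masses converge in both manifolds. Then $\delta^{-4n-3}I^\delta(y,p)$ tends to
$$S_j(p)=\sum_{\alpha\in\mathcal A_j}c_\alpha\int_0^{\lambda_\alpha}\lambda^{n-2}K_j(y,p;\lambda v_\alpha,\kappa e_j)\,K_j(x_\alpha,\lambda\tilde v_\alpha;p_{1\alpha},p_{2\alpha})\,d\lambda.\tag{4.2}$$
The constants $c_\alpha\ge0$ are independent of $p$, and $c_{\alpha_0}>0$. By Step 2, $S_1(p)=S_2(p)$.

**Step 4: The highest frequency.** For $\ell\in L_y^+V$ and $r\in\mathcal P_y^+V$, put
$$\rho_\ell(r)=\frac{g(r,r)}{2g(r,\ell)}>0.$$
The vector $r-s\ell$ is future timelike, lightlike or spacelike according as $s$ is less than, equal to or greater than $\rho_\ell(r)$. So $S_1(s\ell)=S_2(s\ell)$ for $s>\kappa\max_j\rho_\ell(e_j)$.

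For such $s$, the first kernel in (4.2) restricts the integral to $\lambda\ge\lambda_\alpha^-(s)$. This threshold is the value at which $q=\lambda v_\alpha+\kappa e_j-s\ell$ is future lightlike. It is smooth in $s$, and
$$\frac{d\lambda_\alpha^-}{ds}=\frac{g(\ell,q)}{g(v_\alpha,q)}>0.$$
The inequality is strict because $q+s\ell$ is timelike, so $q$ is not parallel to $\ell$. The threshold reaches $\lambda_\alpha$ at
$$s_\alpha(\ell)=\rho_\ell(r_\alpha+\kappa e_j).$$

Thus the $\alpha$-term of $S_j(s\ell)$ is $C^1$ for $s\le s_\alpha$ and zero for $s\ge s_\alpha$. At $s_\alpha$ its derivative jumps by
$$c_\alpha\lambda_\alpha^{n-2}\,K_j(y,s_\alpha\ell;r_\alpha,\kappa e_j)\,K_j(x_\alpha,\lambda_\alpha\tilde v_\alpha;p_{1\alpha},p_{2\alpha})\,\frac{d\lambda_\alpha^-}{ds}(s_\alpha).$$
Let $j=1$, so that $y,x_\alpha\in W_1$. The first kernel is positive by condition (3). The second is positive by two-sidedness, since its remaining outgoing momentum is lightlike. All the jumps are therefore nonnegative, and the jump for $\alpha_0$ is positive.

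Take $\kappa$ so small that $s_{\alpha_0}(\ell)>\kappa\max_j\rho_\ell(e_j)$ for every $\ell$. This is possible because the set of lightlike directions is compact. Then $S_1(s\ell)$ is not differentiable at $s_{\alpha_0}(\ell)$, and neither is $S_2(s\ell)$. Hence, for each $\ell$, some $\beta\in\mathcal A_2$ satisfies
$$\rho_\ell(r_{\alpha_0}+\kappa e_1)=\rho_\ell(r_\beta+\kappa e_2).$$

The function $\ell\mapsto1/\rho_\ell(r)$ is linear and determines $r$. Since $n\ge3$, finitely many hyperplanes cannot cover the light cone. So $r_{\alpha_0}+\kappa e_1=r_\beta+\kappa e_2$ for some $\beta$. The finitely many vectors $r_\beta$ do not depend on $\kappa$. Letting $\kappa\to0$ proves (4.1). ∎

**Remark 4.3.** It is suggested in [1] that the emission of light might be dispensed with. Suppose that $u$ is measured on $\mathcal P^+V$, and replace (3) by positivity of $A$ over $W$ when all four momenta are timelike. The proof of Proposition 4.1 then applies to timelike $\zeta$. One only has to scale $\zeta$ so that its mass is smaller than the masses in the beams, which makes (3.2) valid. By Theorem 5.1 below, this data also determines $(W,g)$.

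## 5. Proof of Theorem 1.2

By Propositions 4.1 and 4.2, it remains to prove the following geometric statement.

**Theorem 5.1.** *Let $\mathcal O=\mathcal P^+V$, or let $\mathcal O=L^+V$ and suppose that all points of $W_1,W_2$ are directly visible. If $\mathcal R_1(\mathcal O)=\mathcal R_2(\mathcal O)$, there is an isometry $F:W_1\to W_2$ equal to the identity on $U\cap W_1$ and $V\cap W_1$.*

We abbreviate $\mathcal R_j=\mathcal R_j(\mathcal O)$.

### 5.1. Observation sets and the map $F$

For $w\in M_j$, put
$$\mathcal E_j(w)=\{\zeta\in\mathcal O:w\in\gamma_\zeta^{j,-}\}.$$

**Lemma 5.2.** *Let $w\in W_j$, and assume that $w$ is directly visible if $\mathcal O=L^+V$.*

*(i) Given a finite set $Z\subset J^+(w)\setminus\{w\}$ and a causal geodesic $\gamma$, there is $\zeta\in\mathcal E_j(w)$ with $\pi\zeta\ne w$ such that $\gamma_\zeta^-$ misses $Z$ and $\gamma_\zeta$ is distinct from $\gamma$.*

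*(ii) If $x_0\in U$ and $w\in I^+(x_0)$, there are unit timelike vectors $\xi,\eta$ over $U\cap I^+(x_0)$ whose geodesics are distinct and whose forward rays first cross at $w$, at positive parameters.*

*Proof.* (i) Let $\Omega=V\cap I^+(w)$ in the timelike case, and $\Omega=V\cap\partial J^+(w)$ in the lightlike case. This is a nonempty topological manifold of dimension at least two, so finitely many geodesics cannot cover it.

For each $z\in Z$, the maximizers from $w$ that contain $z$ in their interior lie on one geodesic, by (G2). Choose $y\in\Omega$ outside these geodesics and outside $\gamma\cup Z\cup\{w\}$. Let $\zeta$ be the final velocity of a maximizer from $w$ to $y$. This segment misses $Z$. The rest of $\gamma_\zeta^-$ lies in $J^-(w)$ and also misses $Z$.

(ii) Take a maximizer to $w$ from a point of the nonempty open set $U\cap I^+(x_0)\cap I^-(w)$. Take another from a point of this set that is not on the first geodesic. Slide both unit initial vectors forward and apply (G2). ∎

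Part (i) shows that $\mathcal E_j(w)$ is nonempty. It also shows that $\mathcal E_j$ is injective on $W_j$. Indeed, two different points with the same set lie on one causal geodesic, say with $w'\in J^+(w)$, and (i) with $Z=\{w'\}$ gives a contradiction.

We can therefore define an injective map $F$ from a subset of $W_1$ into $W_2$ by
$$F(w)=z\quad\Longleftrightarrow\quad\mathcal E_1(w)=\mathcal E_2(z).$$
Let $D\subset W_1$ be the open set of points near which $F$ is defined, is smooth and satisfies $F^*g_2=g_1$. We will prove that $D=W_1$.

### 5.2. Points reached by light from $U$

Let $N_j$ be the set of points of $W_j$ of the form $\gamma_\xi^j(1)$ with $\xi\in L^+U$. It contains $U\cap W_j$, and it contains $\partial J^+(x_0)\cap W_j$ for every $x_0\in U$.

**Proposition 5.3.** *We have $N_1\subset D$, and $F$ is the identity on $U\cap W_1$.*

*Proof.* Let $w=\gamma_\xi^1(1)\in W_1$ with $\xi\in L^+U$. Fix a future timelike $T\in T_wM_1$. For small $\epsilon\ge0$, set
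$$\eta_\epsilon=\varphi^1_{-1}(\varphi_1^1\xi+\epsilon T)\in\overline{\mathcal P}^+U.$$
Let $Y^j=\partial_\epsilon\gamma^j_{\eta_\epsilon}|_{\epsilon=0}$. These Jacobi fields have the same initial data in $U$, and $g_j(Y^j,\dot\gamma_\xi^j)$ is an affine function of $t$. Computing it at $t=1$ in $M_1$ gives
$$g_j\big(Y^j(t),\dot\gamma_\xi^j(t)\big)=(t-1)\,g_1\big(T,\dot\gamma^1_\xi(1)\big),\qquad j=1,2.\tag{5.1}$$
The constant on the right is nonzero.

Let $\zeta\in\mathcal E_1(w)$. Since $(\xi,\eta_\epsilon,\zeta)\in\mathcal R_1=\mathcal R_2$, there are $t_\epsilon,s_\epsilon\ge0$ with
$$\gamma_\xi^2(t_\epsilon)=\gamma^2_{\eta_\epsilon}(s_\epsilon)\in\gamma_\zeta^{2,-}.$$
By Lemma 2.1, both parameters converge along a sequence $\epsilon\downarrow0$. They have the same limit $t$, because $\gamma_\xi^2$ is injective. In coordinates,
$$0=(s_\epsilon-t_\epsilon)\big(\dot\gamma_\xi^2(t)+o(1)\big)+\epsilon\big(Y^2(t)+o(1)\big).$$
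Thus $Y^2(t)$ is a multiple of the lightlike vector $\dot\gamma_\xi^2(t)$, and (5.1) forces $t=1$.

So $z=\gamma_\xi^2(1)$ is defined and $\mathcal E_1(w)\subset\mathcal E_2(z)$. In particular $z\in W_2$, and symmetry gives equality. We have proved
$$F(\gamma_\xi^1(1))=\gamma_\xi^2(1).\tag{5.2}$$
Short lightlike segments in $U$ show that $F$ is the identity on $U\cap W_1$.

The maps $\xi\mapsto\gamma_\xi^j(1)$ are submersions on their domains in $L^+U$. Hence $N_j$ is open, and (5.2) and its symmetric counterpart make $F:N_1\to N_2$ a diffeomorphism.

Rescaling $\xi$ in (5.2) gives $F\gamma_\xi^1(t)=\gamma_\xi^2(t)$ for $0\le t\le1$. At each point of $N_1$, the form $F^*g_2$ therefore vanishes on an open piece of the light cone. By Lemma 2.3, $F^*g_2=c\,g_1$ with $c$ smooth and nowhere zero.

The curve $\gamma_\xi^1|_{[0,1]}$ is an affinely parametrized lightlike geodesic for both $g_1$ and $cg_1$. Its accelerations in the two metrics differ by $\frac{d}{dt}(\log|c|)\,\dot\gamma^1_\xi$, so $c$ is constant along it. Since $c=1$ at its initial point, $c\equiv1$. ∎

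### 5.3. Local determination of the metric

**Lemma 5.4.** *Let $\xi\in\mathcal P^+U$ and $a>0$. If $w=\gamma_\xi^1(a)\in W_1$ and $\gamma_\xi^1([0,a))\subset D$, then $F\gamma_\xi^1(t)=\gamma_\xi^2(t)$ for $0\le t\le a$.*

*Proof.* For $t<a$ this is uniqueness of geodesics, since $F$ is the identity near $\pi\xi$. Let $t_k\uparrow a$, and put $w_k=\gamma_\xi^1(t_k)$ and $z_k=\gamma_\xi^2(t_k)$. The $z_k$ lie in the relatively compact set $W_2$. By Lemma 2.1, $z=\gamma_\xi^2(a)$ is defined.

Every $\zeta\in\mathcal E_1(w)$ is a limit of vectors $\zeta_k\in\mathcal E_1(w_k)$. To obtain them, move the velocity at $w$ to $w_k$, keeping its causal type, and flow for the same time. Since $\mathcal E_1(w_k)=\mathcal E_2(z_k)$, Lemma 2.1 gives $\zeta\in\mathcal E_2(z)$. Hence $z\in W_2$. The reverse inclusion follows in the same way. ∎

**Lemma 5.5.** *Let $\xi,\eta\in\mathcal P^+U$, with $\xi$ unit, and let $\zeta\in\mathcal O$ and $a>0$. Suppose that:*

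- *the three rays in $M_1$ contain $w=\gamma_\xi^1(a)$;*
- *their only common point in $M_2$ is $z=\gamma_\xi^2(a)$;*
- *$\gamma_\eta^2$ and $\gamma_\zeta^2$ are distinct.*

*Then there is a time-orientation preserving isometry $\psi$ from a neighbourhood of $w$ onto a neighbourhood of $z$. There are also smooth families $\xi(w'),\eta(w')\in\mathcal P^+U$, equal to $\xi,\eta$ at $w$, such that*
$$w'=\gamma^1_{\xi(w')}(a)\in\gamma^{1,+}_{\eta(w')},\qquad\psi(w')=\gamma^2_{\xi(w')}(a)\in\gamma^{2,+}_{\eta(w')}.$$

*Proof.* Extend the velocities of $\gamma_\eta^1$ and $\gamma_\zeta^1$ at $w$ to local vector fields of the same causal types. Flowing for fixed times gives smooth families $\eta(w')$ and $\zeta(w')$ whose rays in $M_1$ contain $w'$.

Let $v$ range over unit timelike vectors near $v_0=\varphi_a^1\xi$, and put $\xi_v=\varphi^1_{-a}v$. Then
$$\big(\xi_v,\eta(\pi v),\zeta(\pi v)\big)\in\mathcal R_1=\mathcal R_2.$$
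By Lemma 2.1, the common points in $M_2$ tend to $z$ as $v\to v_0$, and their parameters tend to those of $z$.

Apply Lemma 2.2 to the last two geodesics. The common point is then $\psi(\pi v)$ for a smooth map $\psi$, and so depends only on the base point of $v$. Using a coordinate that increases along $\gamma_\xi^2$, the implicit function theorem gives a smooth function $\sigma$ with
$$\gamma^2_{\xi_v}(\sigma(v))=\psi(\pi v),\qquad\sigma(v_0)=a.$$
Let $\Theta(v)=\varphi^2_{\sigma(v)}\xi_v$, which is a unit timelike vector.

Consider a curve $v(\epsilon)$ of unit vectors, and write $Y=\partial_\epsilon\pi v$. In a variation through unit speed geodesics, the product of the variation field and the velocity is constant along each geodesic. For the variation with initial data $\xi_{v(\epsilon)}$, this constant is the same in both manifolds. Evaluating it at $a$ in $M_1$ and at $\sigma$ in $M_2$ gives
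$$g_2\big(d\psi\,Y,\Theta(v)\big)=g_1(Y,v)-\partial_\epsilon\sigma.$$
Taking $Y=0$ shows that $\sigma$ locally depends only on $\pi v$. Therefore, at each $w'$ near $w$,
$$g_2\big(d\psi\,Y,\Theta(v)\big)=g_1(Y,v-\nabla\sigma)\tag{5.3}$$
for all $Y\in T_{w'}M_1$ and an open set of unit vectors $v$.

If $d\psi\,Y=0$, the right side is an affine function of $v$ vanishing on this open set. Lemma 2.3 then gives $Y=0$. So $d\psi$ is invertible.

Let $\Lambda$ be the inverse of the adjoint of $d\psi$. By (5.3), $\Theta(v)=\Lambda(v-\nabla\sigma)$. Since this vector is unit, Lemma 2.3 gives the polynomial identity
$$g_2\big(\Lambda(v-\nabla\sigma),\Lambda(v-\nabla\sigma)\big)+1=c\,\big(g_1(v,v)+1\big).$$
The linear terms give $\nabla\sigma=0$. The constant terms then give $c=1$, and the quadratic terms show that $\Lambda$ is an isometry.

Thus $d\psi=\Lambda$, $\sigma\equiv a$ and $d\psi\,v=\Theta(v)$. The last identity shows that $\psi$ preserves time orientation. Finally, take $\xi(w')=\xi_{v(w')}$ for a unit vector field extending $v_0$. ∎

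### 5.4. Continuation to the whole region

*Proof of Theorem 5.1.* Suppose that $D\ne W_1$. Choose $x_0\in U$ and $y_0\in V$ such that
$$\mathcal B=\big(J_1^+(x_0)\cap I_1^-(y_0)\big)\setminus D$$
is nonempty. Let $\mathbf t$ be the function on $I_1^-(y_0)$ given by (G4). It attains its minimum over $\mathcal B$ at some point $w$. Proposition 5.3 excludes $w\in\partial J_1^+(x_0)$. Hence $w\in I_1^+(x_0)$, and
$$D^-:=I_1^+(x_0)\cap\{\mathbf t<\mathbf t(w)\}\subset D.$$

**Step 1: A triple that meets only once.** Choose $\xi,\eta$ by Lemma 5.2(ii), with $\gamma_\xi^1(a)=\gamma_\eta^1(b)=w$. Before reaching $w$, both rays lie in $D^-$. Lemma 5.4 shows that $z=F(w)$ is defined and that
$$z=\gamma_\xi^2(a)=\gamma_\eta^2(b).$$
It also shows that $F$ maps the segments before $w$ onto the segments before $z$. As $F$ is injective, the two geodesics in $M_2$ are distinct, and $z$ is the first crossing of their rays.

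Their other crossings in $J_2^-(\overline V)$ form a finite set $Z\subset I_2^+(z)$. By Lemma 5.2(i), there is $\zeta\in\mathcal E_2(z)$ whose ray misses $Z$ and whose geodesic is distinct from $\gamma_\eta^2$. The three rays in $M_2$ now have only $z$ in common. Since $\mathcal E_2(z)=\mathcal E_1(w)$, the three rays in $M_1$ contain $w$.

Lemma 5.5 gives an isometry $\psi$ on a neighbourhood $O\subset I_1^+(x_0)\cap I_1^-(y_0)$ of $w$, together with families $\xi(w')$ and $\eta(w')$.

**Step 2: Comparison with $F$.** Shrink $O$ so that $\pi\xi(w')\in I_1^+(x_0)$ for $w'\in O$, and put $O^-=O\cap D^-$. If $w'\in O^-$, the segment from $\pi\xi(w')$ to $w'$ lies in $D^-$. Lemmas 5.4 and 5.5 give
$$F=\psi\quad\text{on }O^-.\tag{5.4}$$

For $w'$ near $w$, the rays of $\xi(w')$ and $\eta(w')$ first cross at $w'$ in $M_1$ and at $\psi(w')$ in $M_2$. Otherwise, earlier crossings would accumulate at $w$ or $z$ by Lemma 2.1, contradicting Lemma 2.2.

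The set of causal directions at $w$ is compact. So, for $w'$ near $w$, every causal geodesic followed to the past from $w'$ enters $O^-$ before leaving $O$.

**Step 3: Equality of observation sets.** Fix such a point $w'$ and let $\zeta'\in\mathcal E_1(w')$. An open segment of $\gamma_{\zeta'}^{1,-}$ before $w'$ lies in $O^-$. By (5.4) and the definition of $F$, its image under $\psi$ lies on $\gamma_{\zeta'}^{2,-}$. Since $\psi$ is an isometry, uniqueness of geodesics places $\psi(w')$ on the full geodesic $\gamma^2_{\zeta'}$.

It remains to check that $\psi(w')$ lies on the backward ray. We have $(\xi(w'),\eta(w'),\zeta')\in\mathcal R_2$, so $\gamma_{\zeta'}^{2,-}$ contains a crossing of the first two rays. Their first crossing is $\psi(w')$. Hence $\psi(w')\in J_2^-(\pi\zeta')$, and causality gives $\psi(w')\in\gamma_{\zeta'}^{2,-}$.

Thus $\mathcal E_1(w')\subset\mathcal E_2(\psi(w'))$. The same argument with $\psi^{-1}$ gives the reverse inclusion. So $F=\psi$ near $w$, which contradicts $w\notin D$.

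We have shown that $F$ is an injective local isometry defined on all of $W_1$. Interchanging the manifolds shows that it is onto $W_2$.

Finally, let $y\in V\cap W_1$, and take $\zeta\in\mathcal O$ based at $y$. Then $F(y)\in\gamma_\zeta^{2,-}$. If $F(y)\ne y$, sliding $\zeta$ to the past produces a vector in $\mathcal E_2(F(y))$ that is not in $\mathcal E_1(y)$. This is impossible, so $F(y)=y$. ∎

This completes the proof of Theorem 1.2.

*Proof of Corollary 1.3.* Let $U$ consist of the points reached from $x^-$ by future timelike curves inside $U_0$. Let $V$ consist of those reached from $x^+$ by past timelike curves inside $V_0$. These are common open sets, and
$$I_j^+(U)=I_j^+(x^-),\qquad I_j^-(V)=I_j^-(x^+).$$
Part (a) now follows from Theorem 1.2(a).

In case (b), let $w\in W_j$. The given curve starts outside $J_j^+(w)$ and ends in $I_j^+(w)$. It meets $\partial J_j^+(w)$ before its endpoint, hence at a point of $V$. So $w$ is directly visible, and Theorem 1.2(b) applies. ∎

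### 5.5. Determination of the collision kernel

*Proof of Theorem 1.4.* The sets $W_j$ are causally convex, and $F$ is the identity on $U\cap W_1$ and $V\cap W_1$. Hence $dF$ carries the beams on $\xi,\eta$ over $W_1$, and the orbit of $\zeta$ over $W_1$, to their counterparts in $M_2$. Subtracting the two formulas (3.2) gives
$$\int_0^\infty\!\iint(K_1-F^*K_2)(\varphi^1_{-t}\zeta;p_1,p_2)\,u_1(x_t,p_1)u_2(x_t,p_2)\,dp_1dp_2\,dt=0,$$
where $x_t=\gamma_\zeta^1(-t)$.

The weight $u_1u_2$ is nonnegative and has positive integral. Since $w$ is the only common point of the rays, its support shrinks to the configuration $(w,p;p',q')$ as $\delta\to0$. The function $K_1-F^*K_2$ is continuous near that configuration, so it vanishes there.

Now let $w$ be directly visible. Choose $\xi,\eta$ by Lemma 5.2(ii). Choose a lightlike $\zeta$ missing their later crossings by Lemma 5.2(i), and scale it so that $p'+q'-p$ is future timelike. By Lemmas 2.1 and 2.2, $w$ remains the only common point under small tilts about $w$. This gives the required open set.

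The set of $(p,p',q')$ with $p$ lightlike and $p',q',p'+q'-p$ future timelike is connected. Analytic continuation, and continuity at its boundary in $\Sigma$, prove the last assertion. ∎

## Appendix A. Auxiliary lemmas

*Proof of Lemma 2.1.* Let $\xi_k\to\xi$ in $\mathcal K$, with $\gamma_{\xi_k}(t_k)\in C$. The set
$$C'=J^+(C\cup\pi\mathcal K)\cap J^-(C\cup\pi\mathcal K)$$
is compact, and a causal curve that leaves it cannot return. By (G1), there are $t^-<0<t^+$ with $\gamma_\xi(t^\pm)\notin C'$. The same holds for $\gamma_{\xi_k}$ when $k$ is large, so $t^-<t_k<t^+$. A subsequence converges to a parameter $t$ with $\gamma_\xi(t)\in C$. ∎

*Proof of Lemma 2.2.* Choose a local map $h:M\to\mathbb R^2$ whose differential keeps the two velocities independent. Apply the implicit function theorem to $h\gamma_{\xi'}(t)=h\gamma_{\eta'}(s)$. ∎

*Proof of Lemma 2.3.* Write $v=(v^0,\bar v)$ in an orthonormal frame. After subtracting a constant multiple of $g(v,v)+c$, the polynomial is $P(\bar v)+v^0L(\bar v)$. It vanishes for $v^0=\pm\sqrt{c+|\bar v|^2}$ on an open set of $\bar v$, with one choice of sign. This square root is not a rational function when $n\ge3$, so $P=L=0$. ∎

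*Proof of Lemma 3.1.* Choose a causally convex coordinate neighbourhood of $\pi\xi$ with a time coordinate. Each orbit visits it during a single interval. On $\operatorname{supp}f^\delta$, the time coordinate has range $O(\delta)$ and increases at a rate bounded below. Every orbit therefore spends time $O(\delta)$ in the support, which gives the upper bound.

An orbit passing within $c\delta$ of $\xi$ spends time at least $c\delta$ where $f^\delta\ge\chi(0)/2$, if $c$ is small. By the proof of Lemma 2.1, only a fixed compact interval of the domain of $\gamma_\xi$ is relevant. Near that part of the orbit, the flow and its inverse are uniformly Lipschitz. This gives the support statement and the lower bound. ∎

## Appendix B. Existence for the Boltzmann equation

*Proof of Proposition 3.2.* On the Banach space of bounded Borel functions, condition (2) gives
$$\|\mathcal X^{-1}Q[u,v]\|_\infty\le2C_A\|u\|_\infty\|v\|_\infty.$$
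Suppose $\|\mathcal X^{-1}f\|_\infty\le1/(16C_A)$. The map $u\mapsto\mathcal X^{-1}f+\mathcal X^{-1}Q[u,u]$ preserves the closed ball of radius $1/(8C_A)$ and has Lipschitz constant at most $1/2$ there. It therefore has a unique fixed point in that ball. A sufficiently small continuous solution, such as the one in [1], coincides with it.

The analytic implicit function theorem expands the solution as a convergent series of homogeneous polynomials in $\mathcal X^{-1}f$. Comparing coefficients gives the stated formulas.

If two maps agree, comparing powers of $\epsilon$ shows that each homogeneous term agrees on $L^+V$ for nonnegative $f$. Apply this to $f=\sum\epsilon_kf_k$ with $\epsilon_k\ge0$. Polynomials that agree on an orthant have the same coefficients. ∎
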